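# The three-clique rule: identifiability and geometry of discrete latent graphical models on arbitrary graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dependence among discrete latent variables is known to reduce the number of measurements needed to identify them from three to two. We determine when a single measurement is enough. We consider Markov random fields on arbitrary graphs, with unrestricted clique interactions, in which every latent variable has at least one observed child with an unknown nonparametric distribution. For latent variables with $r\ge3$ states, a latent variable is generically identifiable if and only if it lies in at least three maximal cliques of the full graph. With one child, this says that two of its neighbors in the field are not adjacent. Binary latent variables have one further obstruction, which we call a twin pair, and we prove that it is the only one, apart from finitely many small graphs left undecided. For $r\ge 3$ we also give conditions under which the latent graph is identifiable. The proofs compare the tangent spaces of two competing parametrizations and then degenerate the interactions.

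## 1 Introduction

Graphical models with discrete latent variables are used in diagnostic testing, phylogenetics, spatial statistics and image analysis (Besag, 1986; Künsch, Geman and Kehagias, 1995). The latent variables stand for skills, diseases or tissue types. They interact with one another and are seen only through noisy measurements. When the noise is unknown, such a model can be interpreted only if the data separate the noise from the latent interactions.

The classical answer asks for three conditionally independent measurements of each latent variable (Kruskal, 1977; Allman, Matias and Rhodes, 2009). Gu (2022) studied binary latent variables with an unrestricted joint distribution. In that model one child per latent variable never suffices, and two suffice exactly when the variable is dependent on the others. This is the *blessing of dependence*. Hidden Markov models show that more is possible, since there one child is enough (Gassiat, Cleynen and Robin, 2016), and the same holds at the inner vertices of a tree (Chang, 1996).

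These results concern the complete graph and graphs without cycles. They leave open a basic question: for a given pattern of dependence, which latent variables can be identified, and from how many measurements? Gu (2022) also leaves open the cases of polytomous latent variables and of direct dependence among observed variables.

This paper answers the question for undirected graphical models in which each latent variable has a pure child. For $r\ge3$ latent states the answer has no exceptions:

> A latent variable is generically identifiable if and only if it belongs to at least three maximal cliques.

Each child accounts for one clique, and the remaining cliques come from the dependence structure. The blessing of dependence is the case of two children and one latent clique. A single child suffices as soon as two neighbors of the variable are conditionally independent given the rest of the field, however dense the graph is. For binary variables the rule can fail, and we determine how.

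Section 2 defines the model. Section 3 states the main results, explains the proof technique and discusses earlier work. Section 4 treats an unknown graph, and Section 5 lists what remains open. The Supplement contains the remaining proofs.

## 2 Model setup and identifiability notions

### 2.1 A Markov field with pure children

Let $H$ be a connected graph on a finite set $V$ with $|V|\ge2$. Write $N(v)$ for the set of neighbors of $v$, and $N[v]=N(v)\cup\{v\}$. A vertex is *simplicial* if $N(v)$ is a clique, that is, if it lies in only one maximal clique.

Each vertex carries a variable $a_v$, which is either latent or directly observed. Latent variables take $r\ge2$ values, and directly observed ones take finitely many and at least $r$. The joint distribution is
$$
\nu(a)\ \propto\ \prod_C\psi_C(a_C),
$$
where $C$ runs over the maximal cliques of $H$ and the potentials $\psi_C$ are arbitrary positive functions.

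Each latent $v$ has $m_v\ge1$ observed children. Given $a$, all children are independent, and the $j$th child of $v$ has law $F_{v,j}(\cdot\mid a_v)$ on an arbitrary measurable space. We assume that, for each child, the $r$ true laws $F_{v,j}(\cdot\mid i)$ are linearly independent. For $r=2$ this only says that they differ.

The *full graph* is $H$ with the children attached as leaves. The directly observed vertices of $H$ allow for measurements that depend on several latent variables or on each other. The model of Gu (2022) is the case where $r=2$, $H$ is complete and all its vertices are latent. The case where all vertices are latent and every $m_v=1$ is the nonparametric hidden Markov random field.

### 2.2 Generic identifiability

**Definition 2.1.** A latent vertex $v$ is *generically identifiable* if the following holds for all potentials outside a set of Lebesgue measure zero and for all linearly independent laws $F$. Every other parameter of the model that gives the same observed distribution has the same laws $F_{v,j}$, up to a permutation of the states of $v$. The model is generically identifiable if all its latent vertices are.

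The notion is global, and the competing laws need not be linearly independent. If the model is generically identifiable, then $\nu$ is also determined up to relabeling of states.

## 3 Main theoretical results

### 3.1 Identifiability criteria and examples

**Theorem 3.1 (Three-clique rule).** *Let $r\ge3$. A latent vertex $v$ is generically identifiable if and only if it lies in at least three maximal cliques of the full graph. Equivalently, either $m_v\ge2$, or $m_v=1$ and $v$ is not simplicial in $H$.*

Two vertices $v,v'$ of $H$, adjacent or not, form a *twin pair* if
$$
N(v)\setminus\{v'\}=N(v')\setminus\{v\}=\{p,q\}\quad\text{for two non-adjacent vertices }p,q .
$$
We call the pair *exposed* if both vertices are latent and have exactly one child.

**Theorem 3.2 (Binary variables).** *Let all variables $a_v$ be binary.*

*(a) Neither vertex of an exposed twin pair is generically identifiable.*

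*(b) Suppose that there is no exposed twin pair, and that at least one of the following holds:*

- *$|V|\ge20$;*
- *$H$ has no triangle;*
- *some vertex is simplicial, or is directly observed, or has two or more children.*

*Then a latent vertex is generically identifiable if and only if it lies in at least three maximal cliques of the full graph.*

**Corollary 3.3.** *A hidden Markov random field with $r\ge3$ states is generically identifiable if and only if $H$ has no simplicial vertex. With $r=2$ and $|V|\ge20$, it is generically identifiable if and only if $H$ has no simplicial vertex and no twin pair.*

The table illustrates Theorem 3.1 when all vertices are latent.

| Latent graph | Vertices that need a second child |
|---|---|
| Complete graph | all |
| Tree | the leaves |
| Cycle of length at least 4 | none |
| Grid of size at least $3\times3$ with both diagonals in each cell | the four corners |
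| Complete graph on $2k\ge4$ vertices minus a perfect matching | none |

The first and last rows show that deleting one edge at each vertex of a complete graph halves the number of measurements needed. Every chordal graph has a simplicial vertex (Dirac, 1961), so a fully identifiable hidden Markov random field must contain a chordless cycle.

### 3.2 The proof technique

Let $\mathcal M_H$ be the set of all tensors $\prod_C\psi_C$ with complex potentials, zeros allowed. *Generic* will mean outside a proper algebraic subset. Such a subset meets the positive real potentials in a null set. A matrix $Z_v$ acts on the $v$th coordinate of a tensor by
$$
(Z_v\nu)(a)=\sum_jZ_v(a_v,j)\,\nu(a^{v\to j}),
$$
where $a^{v\to j}$ is $a$ with $a_v$ replaced by $j$. For a family $B=(B_v)$ we write $B\nu=(\prod_vB_v)\nu$. A matrix is *monomial* if it is a permutation matrix times an invertible diagonal matrix.

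Let $F_v$ be the linear map that sends the $i$th basis vector to the joint law of the children of $v$ given $a_v=i$.

**Lemma 3.4.** *Let $\nu$ be generic. Suppose that $(\nu',F')$, with $r$ latent states and any graph on $V$, gives the same observed distribution as $(\nu,F)$. Then $\nu'=B\nu$ and $F_v=F'_vB_v$ for invertible matrices $B_v$, with $B_v=I$ at directly observed vertices. If $B_v$ is monomial, it is a permutation matrix. This is the case whenever $m_v\ge2$.*

*Proof.* Since $v$ has a neighbor, the matrix $\nu(a_v,a_{V\setminus v})$ has rank $r$ for generic $\nu$. Restrict the observed distribution to events concerning the other observations. The resulting measures for the children of $v$ span the $r$-dimensional range of $F_v$, because all the maps $F_u$ are injective. They also lie in the range of $F'_v$. Hence $F'_v$ is injective with the same range, which gives $B_v$ and $\nu'=B\nu$. The columns of $B_v$ sum to one, so a monomial $B_v$ is a permutation matrix.

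Let $m_v\ge2$. Each law $F'_v(\cdot\mid k)=\sum_iB_v^{-1}(i,k)F_v(\cdot\mid i)$ makes the first child independent of the others. The terms on the right are products of two linearly independent families, so only one coefficient is nonzero. ∎

This proof also shows that no model with fewer than $r$ latent states fits the data. From now on all vertices have $r$ states; Section S.3 reduces the general case to this one.

Call a nonempty set $J\subseteq V$ *bad* if, for a Zariski dense set of $\nu\in\mathcal M_H$, there are invertible matrices $B_v$ with
$$
B\nu\in\mathcal M_H,\qquad B_v\text{ not monomial for }v\in J,\qquad B_v=I\text{ for }v\notin J .
$$
This set of $\nu$ is constructible, so it then contains every generic $\nu$. The heart of the paper is the following statement.

**Proposition 3.5.** *A nonempty set $J$ of non-simplicial vertices is not bad in either of the following cases.*

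*(a) $r\ge3$.*

*(b) $r=2$, $J$ contains no twin pair, and $J\ne V$ or $H$ has no triangle or $|V|\ge20$.*

The condition $B\nu\in\mathcal M_H$ couples all the matrices $B_v$. The next lemma replaces it by conditions that involve two vertices at a time. Let $G=\prod_{v\in J}GL_r(\mathbb C)$, and let $\mathcal X_H$ be the Zariski closure of $G\mathcal M_H$. Let $U$ be the span of all functions that depend only on the variables in a clique. Put
$$
g_{u,ij}(a)=\mathbf 1[a_u=i]\,\frac{\nu(a^{u\to j})}{\nu(a)},\qquad T=U+\operatorname{span}\{g_{u,ij}:u\in J,\ i\ne j\}.
$$
Let $\mathcal D$ be the algebra of diagonal matrices and $\mathcal A_v=B_v^{-1}\mathcal DB_v$. Then $\mathcal A_v=\mathcal D$ if and only if $B_v$ is monomial.

**Lemma 3.6.** *Let $\nu\in\mathcal M_H$ be generic. Let $B\in G$ satisfy $B\nu\in\mathcal M_{H'}$, where $H'$ is a graph with $\mathcal X_{H'}\subseteq\mathcal X_H$, for instance $H'=H$. Then for every edge $uv$ of $H'$,*
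$$
\frac{Z_uZ_v\nu}{\nu}\in T\qquad\text{for all }Z_u\in\mathcal A_u,\ Z_v\in\mathcal A_v. \tag{1}
$$

*Proof.* Consider the map $(\psi,A)\mapsto A\prod_C\psi_C$, with $A\in G$. By generic smoothness, there is a dense open set on which its value is a smooth point of $\mathcal X_H$ and its differential maps onto the tangent space. This set can be taken $G$-invariant, so it contains $(\psi,I)$ for generic $\psi$. The tangent space at $\nu$ is therefore $\nu T$.

For diagonal $D_u,D_v$, the tensor $(I+\tau D_uD_v)B\nu$ lies in $\mathcal M_{H'}$, since only one potential has changed. So the line $\tau\mapsto B^{-1}(I+\tau D_uD_v)B\nu$ lies in $\mathcal X_H$, and its direction is tangent at $\nu$. ∎

We use (1) together with two devices.

*Differences.* Let $Q=\mathbb C^r/\mathbb C\mathbf 1$, and write $[\xi]$ for the class of a vector $\xi$. Let $\Delta_u$ send a function of $a_u$ to its class in $Q$. For $r=2$ this is the usual difference. For non-adjacent $p,q$, put
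$$
\pi=\Delta_p\Delta_q,\qquad S=J\cap N(p)\cap N(q).
$$
The operator $\pi$ kills $U$, and $g_{u,ij}$ depends only on the variables in $N[u]$. Hence
$$
\pi T=\operatorname{span}\{\pi g_{u,ij}:u\in S,\ i\neq j\}. \tag{2}
$$

*Specialization.* Generic potentials are dense, so they approximate any prescribed sequence of potentials as closely as we wish. The matrices $B_v$ may diverge along such a sequence. However, after passing to a subsequence, each $\mathcal A_v$ converges in a Grassmannian to an $r$-dimensional space of commuting matrices that contains $I$. Likewise, for $v\in J$, the off-diagonal parts of the elements of $\mathcal A_v$ form a nonzero space that converges to a nonzero space. A relation "$t\in\operatorname{span}(c_1,\dots,c_N)$" passes to the limit provided that the $c_i$, after rescaling, have linearly independent limits. We check this proviso each time it is needed.

### 3.3 Connections to earlier work

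The case $m_v\ge2$ of our theorems is the familiar three-view argument of Kruskal (1977) and Allman, Matias and Rhodes (2009). The new content is the case $m_v=1$. In a graph with cycles, deleting $v$ need not disconnect its neighbors, so three conditionally independent views of $a_v$ need not exist.

Gu (2022) describes the exceptional set exactly for binary variables with two children, which we do not attempt for general graphs. Lee and Gu (2025) allow any latent dependence and dispense with pure children, but their condition requires at least twice as many observed variables as latent ones. Stanghellini and Vantaggi (2013) characterize local identifiability for undirected models with a single binary latent variable.

Discrete fields observed through unknown channels have been studied on trees by Casanellas, Garrote-López and Zwiernik (2021) and by Katiyar et al. (2021). Bresler, Mossel and Sly (2013) give a non-identifiable example on three vertices. For Gaussian fields with additive noise, Zahin et al. (2022) recover a general graph up to an equivalence that ignores the edges inside its biconnected components. We know of no earlier necessary and sufficient criterion for discrete fields on general graphs.

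The idea that non-uniqueness forces two parametrizations to share a tangent space comes from the theory of weakly defective varieties (Chiantini and Ciliberto, 2002; Chiantini and Ottaviani, 2012). There it is applied to secant varieties. Lemma 3.6 adapts it to changes of basis at the vertices of a graphical model.

## 4 Extension to an unknown latent graph

A field that is Markov on $H$ is also Markov on every larger graph, so the graph can only be identified under a parsimony requirement.

**Theorem 4.1.** *Consider a hidden Markov random field with $r\ge3$ states. Suppose that $H$ has no simplicial vertex, and that no two vertices of degree two have the same neighbors. Then the following holds for generic potentials and all linearly independent laws $F$. If an $r$-state hidden Markov random field on a graph $H'$ has the same observed distribution, and $\dim\mathcal M_{H'}\le\dim\mathcal M_H$, then $H'=H$ and the parameters agree up to relabeling of states.*

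Thus one noisy measurement per variable determines the number of states, the graph, the latent distribution and the noise.

## 5 Discussion

Dependence can replace a measurement, and conditional independence among the neighbors of a variable can replace another. The three-clique rule describes both effects and can be checked by inspecting the graph. In designing a test or survey with $r\ge3$, a second pure item is needed exactly at the simplicial latent variables.

Three limitations should be stated. First, Theorem 3.2 leaves finitely many binary models undecided. They are hidden Markov random fields on at most 19 vertices whose graph contains a triangle and has no simplicial vertex or twin pair. Second, our statements are generic among all clique potentials, so they do not apply automatically to lower-dimensional submodels such as those with tied parameters. Third, we assume a common number of latent states and a pure child for each latent variable.

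---

# Supplement

## S.1 Proof of Proposition 3.5(a)

Here $r\ge3$. Products and quotients of vectors are entrywise, and $D_\xi$ is the diagonal matrix with diagonal $\xi$.

The *profile* of a matrix $\gamma$ with columns $\gamma_1,\dots,\gamma_r$ and no zero entry is the family $[\gamma_l/\gamma_k]$, $k\ne l$. A *weak* potential is $\mathbf 1\mathbf 1^\top+\varepsilon I$ with $\varepsilon\to0$. Its profile, divided by $\varepsilon$, tends to the *weak profile* $[e_l-e_k]$.

**Lemma S.1.** *Let each of $(\xi_{kl})$ and $(\xi'_{kl})$ be the weak profile or the profile of a generic matrix.*

*(a) For each $k$, the vectors $\xi_{kl}$, $l\ne k$, form a basis of $Q$.*

*(b) If $\sum_{l\ne k}c(k,l)\,\xi_{kl}\otimes\xi'_{kl}$ does not depend on $k$, then $c=0$.*

*(c) Let $\gamma,\gamma'$ be generic matrices, and let $\alpha,\alpha'$ be vectors with no zero entry. If $[Z(\alpha\gamma_m\gamma'_{m'})/(\alpha'\gamma_m\gamma'_{m'})]$ is a function of $m$ plus a function of $m'$, then the matrix $Z$ is diagonal.*

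*Proof.* Statements (a) and (b) are open conditions and are unaffected by rescaling a profile. So it suffices to check them for weak profiles, where (a) is clear.

For (b), identify $Q$ with the vectors of sum zero. The matrix $\sum_lc(k,l)(e_l-e_k)(e_l-e_k)^\top$ has $(k,l)$ entry $-c(k,l)$. The matrix belonging to a third index $m\notin\{k,l\}$ has $(k,l)$ entry zero. Hence $c=0$.

For (c), take the $k$th entry and apply differences in $m$ and $m'$. The result is $\sum_{l\ne k}Z(k,l)\frac{\alpha(l)}{\alpha'(k)}\xi_{kl}\otimes\xi'_{kl}$, with the profiles of $\gamma^\top$ and $\gamma'^\top$. By hypothesis it does not depend on $k$, so (b) applies. ∎

Fix non-adjacent $p,q$. A *star specialization* sets all potentials to 1 except for pair potentials on edges at $p$ or $q$. We require the edges from $p$ and $q$ to $S$ to be generic or weak. After rescaling, $\pi g_{u,kl}$ then tends to $\mathbf 1[a_u=k]\,\xi^u_{kl}\otimes\xi'^u_{kl}$, with the profiles of the edges $pu$ and $qu$. Linear combinations of these limits have the form
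$$
\sum_{u\in S}R_u(a_u),\qquad R_u(k)=\sum_{l\ne k}c_u(k,l)\,\xi^u_{kl}\otimes\xi'^u_{kl}. \tag{S1}
$$
By Lemma S.1(b), such a sum is independent of $a_u$ only if $c_u=0$. In particular the limits are linearly independent, so (1) passes to the limit.

Suppose now that $J$ is bad.

**Step 1.** *Let $v\in J$ have non-adjacent neighbors $p,q$. Then $p\in J$, the degree of $p$ is two, and for generic $\nu$ the algebra $\mathcal A_p$ contains no non-scalar diagonal matrix.*

Use the star specialization with all edges at $p$ and $q$ generic. Let $\alpha$ and $\beta$ be the potentials of $pv$ and $qv$, with columns indexed by $a_v$. Let $\Gamma$ be the product of the columns selected by $a$ in the potentials of the other edges at $p$.

Apply $\pi$ to (1) for the edge $pv$. The diagonal part of $Z_v$ contributes a function that does not depend on $a_q$, so it drops out. In the limit we obtain a nonzero off-diagonal matrix $z$ such that, for every $Z$ in the limit $\mathcal A_p^0$ of $\mathcal A_p$ and with $i=a_v$,
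$$
\sum_{j\ne i}z(i,j)\left[\frac{Z(\alpha_j\Gamma)}{\alpha_i\Gamma}\right]\otimes\left[\frac{\beta_j}{\beta_i}\right]=\sum_{u\in S}R_u(a_u). \tag{S2}
$$
Fix $i,j$ with $z(i,j)\neq0$.

We claim that $\mathcal A_p^0$ contains no $D_\zeta$ with $\zeta\in\{0,1\}^r$ non-constant. For such a matrix the left side of (S2) depends only on $a_v$, so $R_u=0$ for $u\ne v$. Comparing coefficients of $[\beta_j/\beta_i]$ gives $[\zeta\alpha_j/\alpha_i]\in\mathbb C[\alpha_j/\alpha_i]$. Hence $\zeta\in\operatorname{span}(\mathbf 1,\alpha_i/\alpha_j)$. This is impossible, because $\alpha_i/\alpha_j$ has $r\ge3$ distinct entries.

The claim shows that $\mathcal A_p^0\ne\mathcal D$, so $p\in J$. Suppose that $p$ has two neighbors $y,y'$ other than $v$. The operator $\Delta_y\Delta_{y'}$ kills the right side of (S2). By Lemma S.1(a) and (c), every $Z\in\mathcal A_p^0$ is diagonal. Then $\mathcal A_p^0=\mathcal D$ by dimension, a contradiction. As $p$ is not simplicial, its degree is two.

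Finally, if the algebra $\mathcal A_p\cap\mathcal D$ is larger than $\mathbb CI$, it contains one of the finitely many matrices $D_\zeta$ above. If this happened for a dense set of $\nu$, we could specialize within that set and contradict the claim.

**Step 2.** The two neighbors of $p$ are non-adjacent, so Step 1 applies to each of them. Since $H$ is connected, it is a cycle of length at least four and $J=V$. Moreover, the off-diagonal parts of each $\mathcal A_v$ form a space of dimension $r-1\ge2$.

Let $y,p,v,q$ be consecutive vertices. Then $S=\{v\}$, or $S=\{v,y\}$ if $H$ is the four-cycle. Specialize with generic potentials $\alpha$ on $pv$ and $\gamma$ on $py$, and with weak potentials at $q$. Let $\mathcal Z$ be the limit of the space of off-diagonal parts of $\mathcal A_v$.

Divide (S2) by $\varepsilon$ and pass to the limit. Identify the second factor $Q$ with the vectors of sum zero and take its $j$th coordinate. For $z\in\mathcal Z$ and $Z\in\mathcal A_p^0$ we obtain, for all $i\ne j$ and all values $m$ of $a_y$,
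$$
z(i,j)\left[\frac{Z(\alpha_j\gamma_m)}{\alpha_i\gamma_m}\right]=c_v(i,j)\left[\frac{\alpha_j}{\alpha_i}\right]+A_j(m), \tag{S3}
$$
where
$$
A_j(m)=c_y(m,j)\left[\frac{\gamma_j}{\gamma_m}\right]\ \ (m\ne j),\qquad A_j(j)=-\sum_{l\ne j}c_y(j,l)\left[\frac{\gamma_l}{\gamma_j}\right].
$$
The coefficients depend on $z$ and $Z$, and $c_y=0$ if $y\notin S$.

*Claim: if $z(i,j)\ne0$, then $A_j$ cannot vanish identically for every $Z$.*

Otherwise, for each $Z$ there is a scalar $c$ such that $(Z-cI)(\alpha_j\gamma_m)$ is a multiple of $\alpha_i\gamma_m$ for all $m$. That is,
$$
Z-cI=D_{\alpha_i}\gamma\Lambda\gamma^{-1}D_{\alpha_j}^{-1}\quad\text{with }\Lambda\text{ diagonal.}
$$
Thus $\mathcal A_p^0$ contains two linearly independent matrices of this form, with diagonal factors $\Lambda$ and $\Lambda'$. They commute, so $\Lambda M\Lambda'=\Lambda'M\Lambda$, where $M=\gamma^{-1}D_{\alpha_i/\alpha_j}\gamma$. For generic $\alpha,\gamma$ the matrix $M$ has no zero entry. Hence $\Lambda$ and $\Lambda'$ are proportional, a contradiction.

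The claim settles cycles of length at least five.

**Step 3: the four-cycle.** Suppose that $z\in\mathcal Z$ has $z(i,k)=0$ for some $i\ne k$. For $m\ne k$, the vectors $[\alpha_k/\alpha_i]$ and $[\gamma_k/\gamma_m]$ are independent. So (S3) gives $c_v(i,k)=0$ and $c_y(m,k)=0$. Then (S3) with $m=k$ gives $c_y(k,\cdot)=0$.

Hence $A_k=0$, and by the claim the whole $k$th column of $z$ vanishes. Also $A_j(k)=0$ for all $j$.

Since $\dim\mathcal Z\ge2$, for each $k$ there is a nonzero $z\in\mathcal Z$ whose $k$th column vanishes. It has at least two nonzero columns, because otherwise the previous paragraph gives $c_y=0$, contrary to the claim. If column $j$ is nonzero, then all its off-diagonal entries are nonzero. So (S3) with $m=k$ gives
$$
Z(\alpha_j\gamma_k)\in\operatorname{span}(\alpha_j\gamma_k,\alpha_i\gamma_k)\qquad\text{for every }i\neq j .
$$
There are at least two such $i$, so $\alpha_j\gamma_k$ is an eigenvector of every $Z\in\mathcal A_p^0$.

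Take one such eigenvector for each $k$, and a second one for $k=1$. For generic $\alpha,\gamma$, any $r$ of these $r+1$ vectors are independent. So every $Z\in\mathcal A_p^0$ is scalar, which contradicts $\dim\mathcal A_p^0=r$. ∎

## S.2 Proof of Proposition 3.5(b)

The states are now 0 and 1. Write $a^u$ for $a$ with coordinate $u$ flipped. For $c\in\mathbb C^2$, put $g_u(c)=c(a_u)\,\nu(a^u)/\nu(a)$.

For non-adjacent $p,q$, write $\nu=\lambda(s)f(s)^{a_p}h(s)^{a_q}$, where $s$ collects the other coordinates. Put $\partial_uf(s)=f(s^u)-f(s)$. Then
$$
\pi g_u(c)=c(s_u)\frac{\lambda(s^u)\,\partial_uf(s)\,\partial_uh(s)}{\lambda(s)f(s)h(s)},\qquad
\pi\big(a_pg_u(c)\big)=c(s_u)\frac{\lambda(s^u)f(s^u)\,\partial_uh(s)}{\lambda(s)f(s)h(s)}. \tag{S4}
$$

We also use Ising specializations $\nu=\exp\sum_{uw}\theta_{uw}\sigma_u\sigma_w$, where $\sigma_u=2a_u-1$. There the functions $g_u(c)$ are exactly the functions
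$$
\ell(\sigma_u)\prod_{w\in N(u)}(1+t_{uw}\sigma_u\sigma_w),\qquad t_{uw}=-\tanh2\theta_{uw},
$$
with $\ell$ an arbitrary affine function.

### Three lemmas

The function $\pi g_u(c)$ depends only on the variables in the component of $u$ in $H-p-q$. So if $\sum_{u\in S}\pi g_u(c_u)=0$, then for each component $K$,
$$
\sum_{u\in S\cap K}\pi g_u(c_u)\ \text{ is constant.} \tag{S5}
$$

**Lemma S.2.** *Let $H$ be any graph, and let $\nu$ be generic.*

*(a) If $K$ is neither a single vertex nor a pair of vertices of $S$, then (S5) forces $c_u=0$ for all $u\in S\cap K$.*

*(b) Let $K=\{v,v'\}\subseteq S$, and regard $\lambda,f,h$ as functions of $(a_v,a_{v'})$. The solutions of (S5) are the multiples of*
$$
c_v(i)=\omega'(i)\lambda(i,0)\lambda(i,1),\qquad c_{v'}(k)=-\omega(k)\lambda(0,k)\lambda(1,k),
$$
*where $\omega(k)$ is the value of $\partial_vf\,\partial_vh$ at $a_{v'}=k$, and $\omega'(i)$ is the value of $\partial_{v'}f\,\partial_{v'}h$ at $a_v=i$. The constant is zero.*

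*Proof.* Specialize to the Ising model whose edges are those from $p$ and $q$ to $S\cap K$, together with a spanning tree of $K$. The functions $\pi g_u(c)$ then span the same space as $P_u$ and $\sigma_uP_u$, where $P_u=\prod_w(1+t_{uw}\sigma_u\sigma_w)$ over the tree edges at $u$.

(a) The odd functions $\sigma_uP_u$ are independent when the tree couplings vanish, and hence for generic couplings. The even functions $1$ and $P_u$ are multilinear polynomials in the free variables $\sigma_u\sigma_w$ attached to the tree edges. Their top monomials are distinct, so they too are independent.

(b) Substitution in (S4) shows that the displayed coefficients give the sum zero. The functions $1$, $1+t\sigma_v\sigma_{v'}$, $\sigma_v+t\sigma_{v'}$ and $\sigma_{v'}+t\sigma_v$ are independent for generic $t$. So the five functions in (S5), counting the constant, have rank four, and there is no other relation. ∎

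For the rest of this section, $J$ is bad, consists of non-simplicial vertices and contains no twin pair. For $v\in J$, let $z_v\in\mathbb C^2\setminus\{0\}$ list the off-diagonal entries of a non-diagonal $Z_v\in\mathcal A_v$, indexed by row.

**Lemma S.3.** *If a vertex $x$ has at most two neighbors in $J$, then none of these has a neighbor outside $N[x]$.*

*Proof.* Suppose that $p\in N(x)\cap J$ has a neighbor $y\notin N[x]$. Let $w$ be the other element of $N(x)\cap J$, if there is one.

Fix a configuration $o$ of all variables other than $x,y,p,w$. Contract $\nu$ with covectors $\phi$ at $p$ and $\chi$ at $w$, and let $d_o(\phi,\chi)$ be the determinant of the resulting matrix in $(a_x,a_y)$. For coordinate covectors $\chi=e_k$,
$$
d_o(\phi,e_k)=\phi_0\phi_1L_k(o),
$$
where $L_k(o)\ne0$ for generic $\nu$, because $p$ is adjacent to both $x$ and $y$.

Once the variables in $N(x)$ are fixed, $B\nu$ is a function of $a_x$ times a function of the remaining variables. This property survives undoing $B$ at $x$ and outside $N[x]$. Hence $d_o$ vanishes when $\phi$ is a row of $B_p$ and $\chi$ is a row of $B_w$. Some row of $B_p$ has $\phi_0\phi_1\ne0$. If $w$ does not exist, this is already a contradiction.

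Otherwise, consider the three-dimensional space of quadratic forms in $\chi$. The evaluations at $e_0,e_1$ span a plane in its dual, and so do the evaluations at the two rows of $B_w$. These planes meet in a nonzero functional. Applying it to $d_o$ gives $(\kappa_0,\kappa_1)\ne0$ with
$$
\kappa_0L_0(o)+\kappa_1L_1(o)=0\qquad\text{for all }o .
$$
If $w$ had a neighbor $u\notin\{x,p,y\}$, a generic potential on $wu$ would make $L_1/L_0$ depend on $o_u$. So $N(w)\subseteq\{x,p,y\}$. As $w$ is not simplicial, it is adjacent to $y$. By symmetry $N(p)\subseteq\{x,w,y\}$. Thus $p,w$ form a twin pair, a contradiction. ∎

**Lemma S.4.** *Let $p,v\in J$ be adjacent. Let $y\in N(p)\setminus N[v]$ and $q\in N(v)\setminus N[p]$. Suppose that there are distinct vertices $w\in N(v)\setminus\{p,q\}$ and $w'\in N(p)\setminus\{v,y\}$. Then $\{y,p,v,q\}\subseteq N[u]$ for some $u\in J$.*

*Proof.* Otherwise $\Delta=\Delta_y\Delta_p\Delta_v\Delta_q$ kills $T$. It also kills the terms of $Z_pZ_v\nu/\nu$ that involve the diagonal part of $Z_p$ or of $Z_v$. So by (1) it kills the term formed from the two off-diagonal parts.

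Specialize to the Ising model with a coupling $t\ne0$ on $py$, $pw'$, $vq$, $vw$ and no others. That term becomes
$$
\ell(\sigma_p)(1+t\sigma_p\sigma_y)(1+t\sigma_p\sigma_{w'})\cdot\ell'(\sigma_v)(1+t\sigma_v\sigma_q)(1+t\sigma_v\sigma_w),
$$
with $\ell=\ell_0+\ell_1\sigma_p$ and $\ell'=\ell'_0+\ell'_1\sigma_v$ both nonzero. Its coefficient of $\sigma_y\sigma_p\sigma_v\sigma_q$ is $t^2(\ell_0+t\ell_1\sigma_{w'})(\ell'_0+t\ell'_1\sigma_w)$. This is not zero, a contradiction. ∎

### The case $J\ne V$

**Step 1.** *If $v\in J$ has a neighbor $t\notin J$ and also a neighbor in $J$, then $N(v)\setminus\{t\}$ is a clique.*

Suppose that $p,q\in N(v)\setminus\{t\}$ are non-adjacent. Since $\mathcal A_t=\mathcal D$, (1) and (2) give
$$
a_t\,\pi g_v(z_v)=\sum_{u\in S}\pi g_u(c_u).
$$
Each slice of $\nu$ at $a_t=0$ or $a_t=1$ is generic in $\mathcal M_{H-t}$. Let $K$ be the component of $v$ in $H-t-p-q$. Then (S5) holds on the slice $a_t=0$ with coefficients $c_u$. It holds on the slice $a_t=1$ with $c_v$ replaced by $c_v-z_v$. As $z_v\neq0$, Lemma S.2(a) leaves two cases.

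*Case $K=\{v\}$.* Here $N(v)=\{t,p,q\}$, and we may assume $p\in J$. The neighbors of $p$ in $N[v]$ lie in the clique $\{v,t\}$. Since $p$ is not simplicial, it has a neighbor outside $N[v]$. This contradicts Lemma S.3 with $x=v$.

*Case $K=\{v,v'\}\subseteq S$.* By Lemma S.2(b), $c_{v'}=0$ would force $z_v=0$. So $c_{v'}\ne0$, and the ratio
$$
\frac{\omega(1)\lambda(0,1)\lambda(1,1)}{\omega(0)\lambda(0,0)\lambda(1,0)}
$$
is the same on both slices, for generic $\nu$.

If $t$ were adjacent to $v'$, a potential on $tv'$ would change this ratio on one slice only. If $t$ were adjacent to $p$, a potential on the triangle $tvp$ would multiply $f(1,\cdot)$ by an arbitrary constant on one slice only. This also changes the ratio, because $pvv'$ is a clique and so $f$ is a generic function of $(a_v,a_{v'})$. The same applies to $q$. Thus $t$ is adjacent to none of $v',p,q$.

If $p,q\notin J$, then Lemma S.3 with $x=v'$ is contradicted by the neighbor $t$ of $v$. So let $p\in J$. It has a neighbor $y\notin\{v,v'\}$, and then $y\notin N[v]$. No closed neighborhood contains $\{y,p,v,t\}$. This contradicts Lemma S.4, applied with $t$ in the role of $q$, and with $w=q$ and $w'=v'$.

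**Step 2.** *Let $D$ be a component of the subgraph induced on $J$, with $|D|\ge2$. Then there are non-adjacent $p,q\notin J$ such that $N[u]=D\cup\{p,q\}$ for all $u\in D$.*

Since $H$ is connected, some $v\in D$ has a neighbor $t\notin J$. By Step 1, $K=N[v]\setminus\{t\}$ is a clique. If $u\in K\cap J$ is adjacent to $t$, then Step 1 applied to $u$ gives $N[u]=N[v]$.

Suppose that some $p\in K\cap J$ is not adjacent to $t$. Being non-simplicial, it has a neighbor $y\notin N[v]$. If $|K|\le3$, this contradicts Lemma S.3 with $x=v$. If $|K|\ge4$, apply Lemma S.4 with distinct $w,w'\in K\setminus\{v,p\}$. It gives $u\in J$ with $\{y,p,v,t\}\subseteq N[u]$. Then $N[u]=N[v]$, which does not contain $y$, a contradiction.

So all vertices of $D$ have the same closed neighborhood. It contains two non-adjacent vertices $p,q$, which lie outside $J$. By Step 1 it contains no third vertex outside $J$.

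**Step 3.** *No two vertices of $J$ are adjacent.*

Take $D,p,q$ as in Step 2. If $|D|=2$, then $D$ is a twin pair. So let $m=|D|\ge3$ and $v\in D$. Fix all variables outside $D\cup\{p,q\}$. Then $\lambda,f,h$ are generic functions on the cube $\{0,1\}^D$.

By (1), both $\pi(a_pg_v(z_v))$ and $\pi(a_qg_v(z_v))$ lie in the span of $1$ and the $2m$ functions $\pi g_{u,ij}$, $u\in D$. The constant accounts for the vertices of $S\setminus D$.

Call an edge of the cube *active* if both $f$ and $h$ change along it. By (S4), $\pi g_u(c)$ is supported on the ends of the active edges in direction $u$. We specialize with $\lambda=1$, and write $z\ne0$ for the limit of the normalized $z_v$.

For $m=3$, let $v$ be the first coordinate and take:

| $s$ | 000 | 100 | 010 | 011 | 101 | 111 | 001 | 110 |
|---|---|---|---|---|---|---|---|---|
| $f$ | 2 | 3 | 2 | 4 | 1 | 4 | 1 | 3 |
| $h$ | 2 | 3 | 1 | 2 | 3 | 1 | 2 | 1 |

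The active edges are $\{000,100\}$, $\{010,011\}$ and $\{101,111\}$. They are disjoint and have different directions. So the seven spanning functions are independent, and every function in their span takes equal values at $001$ and $110$.

By (S4), $\pi(a_pg_v(z))$ is zero at $110$ and is a nonzero multiple of $z(0)$ at $001$. Similarly, $\pi(a_qg_v(z))$ is zero at $001$ and is a nonzero multiple of $z(1)$ at $110$. Hence $z=0$, a contradiction.

For $m\ge4$, let $f=2$ at $0\cdots0$ and $1\cdots1$, and $f=1$ elsewhere. Let $h=2$ at these two points and at two points $s^{(0)},s^{(1)}$ of weight two with $s^{(i)}_v=i$, and $h=1$ elsewhere. The active edges are those at $0\cdots0$ and $1\cdots1$.

Evaluation at the points of weights $2$, $1$ and $m-1$ shows that the $2m+1$ spanning functions are independent. Every function in their span is constant on the points of weight two. But $\pi(a_pg_v(z))$ is a nonzero multiple of $z(i)$ at $s^{(i)}$, and it vanishes at the other points of weight two. Again $z=0$.

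**Step 4.** We first show that $B\nu$ has no zero entry for generic $\nu$.

Suppose that $\sum_{u\in J}g_u(c_u)\in U$. Given $v\in J$, choose non-adjacent $p,q\in N(v)$. By Step 3, no component of $H-p-q$ is a pair of vertices of $S$. Since $J$ has no twin pair, at most one component is a single vertex of $S$. Lemma S.2(a) removes all other components from the relation, and then (S4) removes this one. So $c_v=0$.

It follows that $\dim\mathcal X_H=\dim\mathcal M_H+2|J|$. The tensors in $\mathcal M_H$ with a zero entry form a set of smaller dimension that is invariant under diagonal matrices. Its $G$-orbit therefore has dimension less than $\dim\mathcal X_H$, and it misses the generic $\nu$.

Now let $v\in J$ have non-adjacent neighbors $p,q$. Let $\rho$ be the ratio of $\nu$ at $a_v=1$ to $\nu$ at $a_v=0$. Let $b,b'$ be the rows of $B_v$. By Step 3, the corresponding ratio for $B\nu$ is $(b'_0+b'_1\rho)/(b_0+b_1\rho)$.

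Fix all variables other than $p,q$, and write $\rho_{kl}$ for the four values of $\rho$. Both ratios are a function of $a_p$ times a function of $a_q$. For $\rho$ this says $\rho_{00}\rho_{11}=\rho_{01}\rho_{10}=:e$. For the other ratio, clearing denominators gives
$$
(\rho_{00}+\rho_{11}-\rho_{01}-\rho_{10})\,\det B_v\,\big(e\,b_1b'_1-b_0b'_0\big)=0 .
$$
The first factor is nonzero for generic $\nu$. Since $B_v$ is not monomial, $b_1b_1'$ and $b_0b_0'$ are not both zero. So $e$ does not depend on the fixed variables. For generic $\nu$ this means that $v$ has no third neighbor.

Thus every vertex of $J$ has degree two, and no two have the same neighbors. Write $\nu=\Psi\prod_{u\in J}\Psi_u$, where $\Psi_u$ collects the potentials that involve $u$. Then $B\nu=\Psi\prod_uB_u\Psi_u$. The cross-ratio of $B\nu$ in $(a_p,a_q)$ equals one, and only the factor $B_v\Psi_v$ contributes to it. Hence the matrix $b_0\Psi_v(0,\cdot,\cdot)+b_1\Psi_v(1,\cdot,\cdot)$ is singular for each row $b$ of $B_v$. Its determinant is a nonzero multiple of $b_0b_1$. So $B_v$ is monomial, a contradiction.

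### The case $J=V$

By Lemma S.3, a vertex of degree two cannot occur, since its non-simplicial neighbors would have neighbors outside its closed neighborhood. So all degrees are at least three. If $H$ has no triangle, any edge now contradicts Lemma S.4. It remains to treat $|V|\ge20$. Let $d$ be the maximum degree.

**Step 5: $d\ge8$.** Let $v$ have degree $d$, with non-adjacent neighbors $p,q$. Choose $i$ with $z_v(i)\ne0$. Let $\nu_i$ be the slice of $\nu$ at $a_v=i$, and let $\rho=\nu_{1-i}/\nu_i$. The pair $(\nu_i,\rho)$ is generic in the product of the models on $H-v$ and on the subgraph induced on $N(v)$.

Apply $\pi$ to (1) for the edge $pv$ and restrict to this slice. Move the term of $v$ in (2) to the left. We obtain a non-diagonal matrix $X=z_v(i)Z_p-cI$, acting at $p$, with
$$
\pi\big(X(\nu_i\rho)/\nu_i\big)\in W .
$$
Here $W$ is spanned by the restrictions of the $\pi g_u$, $u\in S\setminus\{v\}$. It depends only on $\nu_i$, and $\dim W\le2(d-1)$.

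Let $f$ be the ratio of $\nu_i$ at $a_p=1$ to $\nu_i$ at $a_p=0$. Write $\rho=\rho_0\,e^{a_p}$, where $\rho_0$ does not depend on $a_p$, and $e$ is a function of the common neighbors of $p$ and $v$. Then
$$
\pi\big(X(\nu_i\rho)/\nu_i\big)=(\Delta_q\rho_0)\,\big(X_{10}/f-X_{01}fe+X_{11}e-X_{00}\big).
$$
Let $\mathcal F$ be the list $(1/f,\ fe,\ 1,\ e)$. Omit the last entry if $p$ and $v$ have no common neighbor, since $e$ is then constant. We get a contradiction if the functions $(\Delta_q\rho_0)\mathcal F$ are independent modulo $W$. For fixed generic $\nu_i$ this is an open condition on $(\rho_0,e)$, so one example suffices, and $\rho_0$ may have zeros.

Choose distinct $y,y'\in N(p)\setminus\{v\}$, with $y'$ adjacent to $v$ if possible. In that case let $e$ be a generic function of $a_{y'}$. Then $\mathcal F$ is independent as a list of functions of $(a_y,a_{y'})$, whatever the values of the other variables. Indeed, with four entries, $1$ and $e$ span the functions of $a_{y'}$, while the ratio of $\Delta_y(fe)$ to $\Delta_y(1/f)$ depends on $a_{y'}$. With three entries, it is enough that $f$ takes three distinct values.

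Let $E=N(v)\setminus\{p,q,y,y'\}$, and consider $\rho_0=a_q\mathbf 1[a_E=b]$ for $b\in\{0,1\}^E$. The resulting spaces of functions have disjoint supports, and there are at least $2^{d-4}$ of them. Since $2^{d-4}>2(d-1)\ge\dim W$, one of them meets $W$ trivially. This is the required example.

**Step 6: $d\le7$.** Let $C$ be a smallest set of vertices that disconnects $H$. It exists because $H$ is not complete, and $|C|\le7$. Split the components of $H-C$ into two nonempty groups $A,A'$ with $|A'|\ge|A|$. As $|V|\ge20$, we have $|A'|\ge|C|$.

By minimality, every vertex of $C$ has a neighbor in $A$. Moreover $C$ can be matched into $A'$. Otherwise, by Hall's theorem, some subset of $C$ would have fewer neighbors in $A'$ than it has elements. Replacing the subset by these neighbors would give a smaller separator.

Write $\nu=\phi_s(a_A)\,\chi(s,a_{A'})$ with $s=a_C$. For generic $\nu$, the matching gives the matrix $\chi$ rank $2^{|C|}$, and the vectors $\phi_s$ are pairwise non-proportional. So the slices of $\nu$ at fixed $a_{A'}$ span $\bigoplus_s\mathbb C\,e_s\otimes\phi_s$. The only rank-one elements of this space are the multiples of the $e_s\otimes\phi_s$.

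Since $B\nu\in\mathcal M_H$, the same space is contained in the span of $2^{|C|}$ vectors of the form $(B_C^{-1}e_s)\otimes\phi'_s$, where $B_C=\bigotimes_{u\in C}B_u$. By dimension, these vectors form a basis of it. So each $B_C^{-1}e_s$ is a multiple of a coordinate vector, and $B_u$ is monomial for $u\in C$. This contradicts $J=V$. ∎

## S.3 Proofs of Theorems 3.1 and 3.2

*Sufficiency.* Take $B$ from Lemma 3.4. Vertices with $m_v\ge2$ are identifiable by that lemma. Let $J$ be the set of non-simplicial latent vertices at which $B_v$ is not monomial. They all have one child.

The set $\mathcal M_H$ is preserved by monomial matrices. It is also preserved by any matrix acting at a simplicial vertex, since such a vertex occurs in only one potential. So we may undo $B$ outside $J$ and stay in $\mathcal M_H$. Next, restrict each directly observed variable to $r$ of its values. This commutes with $B$ and keeps $\nu$ generic.

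By Proposition 3.5, no nonempty $J$ of this kind is bad. As there are finitely many sets $J$, we have $J=\emptyset$ for generic $\nu$.

*Simplicial vertices.* Let $v$ be simplicial with $m_v=1$, and let $C$ be its maximal clique. Let $M\ne I$ be a column-stochastic matrix close to $I$. Replace $F_v$ by $F_vM$, and $\psi_C$ by $M_v^{-1}\psi_C$. The new parameters are valid and give the same observed distribution. So $v$ is not identifiable, for any value of the parameters.

*Twin pairs.* Let $r=2$, and let $v,v'$ be an exposed twin pair with neighbors $p,q$. There are nonzero $c_v,c_{v'}$ with
$$
g_v(c_v)+g_{v'}(c_{v'})\in U .
$$
If $v,v'$ are not adjacent, use (S4) to choose $\pi g_v(c_v)=1$ and $\pi g_{v'}(c_{v'})=-1$. Then $g_v(c_v)-a_pa_q$ and $g_{v'}(c_{v'})+a_pa_q$ lie in $U$. If they are adjacent, use Lemma S.2(b). The sum is then a function of $(a_v,a_{v'},a_p,a_q)$ killed by $\pi$, so it lies in $U$.

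Consider the real map $(\psi,B_v,B_{v'})\mapsto B_vB_{v'}\prod_C\psi_C$. At $(\psi,I,I)$ with $\psi$ generic, it has locally constant rank. Its differential has a kernel vector whose components at $B_v$ and $B_{v'}$ are non-diagonal. By the constant rank theorem, there is a curve along which $B(\tau)\nu(\tau)=\nu$, with $\nu(\tau)$ positive and with $B_v(\tau)$ and $B_{v'}(\tau)$ non-monomial for small $\tau\ne0$.

Absorbing diagonal factors into $\nu(\tau)$, we may assume that the columns of these matrices sum to one. Suppose that the two children take finitely many values with positive probabilities. Then $F_vB_v(\tau)$ and $F_{v'}B_{v'}(\tau)$ are valid laws for small $\tau$. So neither vertex is generically identifiable. ∎

Corollary 3.3 is the case where all vertices are latent and have one child.

## S.4 Proof of Theorem 4.1

Take $J=V$ in the definitions of $G$, $\mathcal X_H$ and $T$. Suppose that $H'\neq H$ satisfies $\dim\mathcal M_{H'}\le\dim\mathcal M_H$, and that for a dense set of $\nu\in\mathcal M_H$ there is $B\in G$ with $B\nu\in\mathcal M_{H'}$. By Lemma 3.4 and Theorem 3.1, it suffices to derive a contradiction.

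The assumption gives $\mathcal X_H\subseteq\mathcal X_{H'}$. By Proposition 3.5(a), for generic $\nu$ only monomial matrices carry $\nu$ into $\mathcal M_H$. Hence
$$
\dim\mathcal X_H=\dim\mathcal M_H+|V|\,r(r-1)\ \ge\ \dim\mathcal X_{H'} .
$$
The two irreducible varieties are therefore equal, and Lemma 3.6 applies to the edges of $H'$.

Let $pq$ be an edge of $H'$ that is not an edge of $H$. By our assumptions on $H$, we can choose two-element sets $\{y,y'\}\subseteq N(p)$ and $\{w,w'\}\subseteq N(q)$ that are different. Label them so that $y\notin\{w,w'\}$ and $w\notin\{y,y'\}$.

Use a star specialization with generic potentials $\gamma,\gamma'$ on $py,py'$, generic potentials on $qw,qw'$, and weak potentials on the other edges at $p$ and $q$. In the limit, (1) gives
$$
P(a_y,a_{y'})\otimes P'(a_w,a_{w'})=\sum_{u\in S}R_u(a_u)\qquad\text{for all }Z_p\in\mathcal A_p^0,\ Z_q\in\mathcal A^0_q, \tag{S6}
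$$
where $P(n,m)=[Z_p(\gamma_n\gamma'_m)/(\gamma_n\gamma'_m)]$, and $P'$ is defined in the same way from $Z_q$. Applying $\Delta_y\Delta_w$ gives $\Delta_yP\otimes\Delta_wP'=0$.

Call a value $m$ of $a_{y'}$ *flat* if $P(\cdot,m)$ is constant for every $Z_p\in\mathcal A^0_p$. Define flat values of $a_{w'}$ likewise. If $y'\ne w'$, then all values of one of these two variables are flat. If $y'=w'$, then each value is flat for $P$ or for $P'$. As $r\ge3$, in both cases we may assume that two values are flat for $P$.

For each flat $m$, the vector
$$
\sum_{l\ne k}Z_p(k,l)\,\frac{\gamma'_m(l)}{\gamma'_m(k)}\,\xi_{kl}
$$
does not depend on $k$, where $\xi$ is the profile of $\gamma^\top$. We claim that this linear system, for two values of $m$, forces the off-diagonal entries of $Z_p$ to vanish. The claim is an open condition, so we may check it for the weak profile. There the system says that
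$$
Z_p(k,l)\,\gamma'_m(l)/\gamma'_m(k)=\varphi^m_l\qquad\text{for all }k\ne l,
$$
for some vectors $\varphi^m$. For each $l$ there are at least two choices of $k$, and the quotient of the two columns of $\gamma'$ has distinct entries. So $\varphi^m=0$, which proves the claim.

Thus $\mathcal A_p^0=\mathcal D$, and $P$ can be taken to be a nonzero constant. By (S6), $P'$ is then a function of $a_w$ plus a function of $a_{w'}$. Lemma S.1(c) gives $\mathcal A_q^0=\mathcal D$. So the left side of (S6) can be a nonzero constant, which is impossible for a sum of the form (S1).

Hence $H'$ is a subgraph of $H$, and $B\nu\in\mathcal M_H$. By Proposition 3.5(a), every $B_v$ is monomial, so $\nu\in\mathcal M_{H'}$. This is false for generic $\nu$, because $H'$ lacks an edge of $H$. ∎
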